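\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pos}{\operatorname{Pos}}

\begin{document}

\title[Optimal marginal conditions]{Optimal marginal conditions for the moment problem in arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi, Kuhlmann and Marshall extended the theorems of Nussbaum, Haviland and Lasserre to the algebra $\R[x_j\mid j\in\Omega]$. We prove sharp forms of their results. The Carleman condition, and the weaker condition that the polynomials be dense in $\Lp^4$ of each marginal, are replaced by a strictly weaker one, stable determinacy. When all marginals but one are prescribed, stable determinacy is necessary and sufficient for every positive semidefinite functional with these marginals to come from a measure. Determinacy is not enough, and the exponent $4$ cannot be lowered: there is a positive semidefinite functional on $\R[x,y]$ with no representing measure for which the polynomials are dense in $\Lp^s$ of both marginals for every $s<4$. We also find the exact cardinality of $\Omega$ at which the theorems of Haviland and Lasserre cease to hold for arbitrary closed sets.
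\end{abstract}

\maketitle

\section{Introduction}

A linear functional $L$ on a real polynomial algebra can come from a positive measure only if it is positive semidefinite (PSD), i.e., non-negative on squares. In one variable nothing more is needed, by Hamburger's theorem; see \cite{A}, \cite{S3}.

In two or more variables there are PSD functionals with no representing measure \cite{BCJ}, \cite{S0}. The usual remedy is a condition on the \emph{marginals} of $L$, the measures $\mu_j$ on $\R$ which represent the restrictions $L|_{\R[x_j]}$. Nussbaum \cite{N} showed that it is enough to have the Carleman condition $\sum_k L(x_j^{2k})^{-1/2k}=\infty$ for all indices $j$ but one. This condition can be replaced by either of two weaker ones. The first is
\begin{equation}\label{S}
\C[x_j]\text{ is dense in }\Lp^4(\mu_j).
\end{equation}
It is due to Schm\"udgen \cite[Proposition 1]{S1} and to Christensen; see \cite[p.~62]{F}. The second, due to Marshall \cite{M3}, is
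\begin{equation}\label{M}
L\big(\big|1-(1+x_j^2)|q_k|^2\big|^2\big)\to0\ \text{ for some complex polynomials } q_k,
\end{equation}
where the $q_k$ may involve all the variables. For uniqueness of the measure, on the other hand, Petersen \cite{P} needs only that the marginals be determinate, and this follows from density in $\Lp^s(\mu_j)$ for any $s>2$. It is natural to ask whether determinacy also gives existence and, if not, what the right condition is.

Ghasemi, Kuhlmann and Marshall \cite{GKM} carried these theorems over to $\R[x_j\mid j\in\Omega]$ for an arbitrary set $\Omega$, leaving open how \eqref{S} and \eqref{M} are related. They also extended Haviland's theorem \cite{H} and Lasserre's description of the support \cite{L} to closed sets defined by countably many inequalities. Later work of Schm\"udgen \cite{S2} and of Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM} treats general commutative algebras; the theorems of Nussbaum type obtained there assume the Carleman condition. The survey \cite{IK} asks, in a general setting, for the weakest assumptions that yield a representing measure.

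We use the localization method of \cite{M1}, \cite{M2}, \cite{M3}, \cite{GKM}. The idea of deducing existence from the determinacy of many one-variable functionals attached to $L$ goes back to Devinatz and Eskin; see \cite[Section 5]{PS}. Those criteria involve the mixed moments of $L$. Our point is to find out exactly when the marginals alone force such a criterion to hold.

Section 2 fixes notation and lists the known results that we need. Section 3 introduces \emph{stably determinate} measures on the line. They include all measures satisfying \eqref{S}, and also, for each $s\in(2,4)$, measures for which polynomial density fails at every exponent above $s$. In Section 4 we prove that a PSD functional with stably determinate marginals has a unique representing measure, see Proposition \ref{main}, and that neither of \eqref{S}, \eqref{M} implies the other. We then show that, for a generic PSD functional in finitely many variables, the polynomials are dense in $\Lp^s$ of every marginal for every $s<4$, see Proposition \ref{generic}. So determinate marginals do not give existence, and $4$ is the best exponent in \eqref{S}, see Proposition \ref{four}. Section 5 shows that the theorems of Haviland and Lasserre hold for all closed subsets of $\R^\Omega$ precisely when $|\Omega|$ is below a certain uncountable cardinal $\kappa_0$, see Propositions \ref{support} and \ref{threshold}. In Section 6 one variable is left free, as in Nussbaum's theorem, and we prove that stable determinacy is then necessary as well as sufficient, see Proposition \ref{exact}. Propositions \ref{four} and \ref{exact} are the main results.

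Two limitations should be mentioned. When every marginal is prescribed, with no variable left free, we find the optimal exponent but do not classify the families of marginals that force existence. Also, Section 5 gains over the countable case only when $\kappa_0>\aleph_1$, a statement independent of ZFC; Proposition \ref{threshold} shows that this is unavoidable.

\section{Terminology and Notation}

We mostly keep the notation of \cite{GKM}, whose results are quoted with the numbering of the arXiv version of September 2014. Let $\Omega$ be a non-empty set and put
\[
A=\R[x_j\mid j\in\Omega],\quad B=\R\big[x_j,\tfrac1{1+x_j^2}\mid j\in\Omega\big],\quad C=\R\big[\tfrac1{1+x_j^2},\tfrac{x_j}{1+x_j^2}\mid j\in\Omega\big].
\]
Elements of $A$ and $B$ are viewed as functions on $\R^\Omega$. Elements of $C$ extend continuously to $\Sc^\Omega$, where $\Sc=\R\cup\{\infty\}$ is the circle, and by the Stone--Weierstrass theorem they are uniformly dense among the continuous functions there. Functionals are extended $\C$-linearly to complex polynomials.

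A \emph{quadratic module} is a set $M\subseteq A$ containing $1$ and closed under addition and under multiplication by squares. For $S\subseteq A$ and $Y\subseteq\R^\Omega$, $X_S$ is the set of points where all elements of $S$ are non-negative, and $\Pos(Y)$ is the set of $f\in A$ which are non-negative on $Y$.

The \emph{constructibly Borel} sets are the sets $E'\times\R^{\Omega\setminus I}$ with $I$ countable and $E'\subseteq\R^I$ Borel. A positive measure $\nu$ on these sets is \emph{constructibly Radon} if its image on each such $\R^I$ is Radon. It is \emph{supported by} $Y$ if every constructibly Borel set disjoint from $Y$ is null. If $\nu$ has finite moments we write $L_\nu(f)=\int f\,d\nu$. A \emph{representing measure} for $L$ is a constructibly Radon measure $\nu$ with $L=L_\nu$. For countable $\Omega$ it is an ordinary Radon measure.

\begin{prop}\label{known}
Let $L:A\to\R$ be linear.
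\begin{enumerate}
\item If $f,g\in C$ and $f\ge0$ on $\{\beta\in\Sc^\Omega\mid g(\beta)\ge0\}$, then $f+\epsilon\in\sum C^2+g\sum C^2$ for all $\epsilon>0$.
\item If $Y$ is closed and $L\ge0$ on $\Pos(Y)$, then $L$ has a representing measure $\nu$ such that $\int f\,d\nu\ge0$ for all $f\in B$ which are non-negative on $Y$.
\item For each constructibly Radon measure $\nu$ with finite moments there is a Radon measure $\bar\nu$ on $\Sc^\Omega$ with $\bar\nu(E)=\nu(E\cap\R^\Omega)$ for all Borel sets $E$ depending on countably many coordinates.
\item $L$ has at most one representing measure if, for each $j\in\Omega$,
\begin{equation}\label{U}
L(|1-(x_j-\ii)p_k|^2)\to0\ \text{ for some complex polynomials }p_k.
\end{equation}
\item Let $i_0\in\Omega$. Suppose $L(f)\ge0$ whenever $pf\in\sum A^2$ for some product $p$ of factors $1+x_j^2$, $j\ne i_0$. Then $L$ has a representing measure.
\end{enumerate}
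\end{prop}

\begin{proof}
(1) is a case of Jacobi's theorem; see \cite[Propositions 2.1, 3.1]{GKM}. For (2) and (3) see \cite[Propositions 3.3, 3.5, 3.8]{GKM} and the proof of the last of these. (4) is \cite[Proposition 4.5]{GKM}. For (5) see \cite[Propositions 6.2, 3.8]{GKM}.
\end{proof}

Let $\cM$ be the set of positive Borel measures on $\R$ with finite moments. A measure $\mu\in\cM$ is \emph{determinate} if no other one has the same moments. The norm of $\Lp^s(\mu)$ is $\|\cdot\|_{s,\mu}$, or just $\|\cdot\|_s$. Put
\[
\cR=\{r\in\C[x]\mid r(\ii)=1\}=\{1-(x-\ii)q\mid q\in\C[x]\}.
\]

\begin{prop}\label{line}
Let $\mu\in\cM$.
\begin{enumerate}
\item $\mu$ is determinate iff $\inf_{r\in\cR}\|r\|_{2,\mu}=0$. In this case the polynomials are dense in $\Lp^2((1+x^2)\mu)$ and in $\Lp^2(\mu)$.
\item If $\mu$ is indeterminate, then for each compact $K\subseteq\R$ there is a constant $c$ with $\sup_K|p|\le c\|p\|_{2,\mu}$ for all polynomials $p$. Moreover, there is a discrete measure $\sigma$ with the same moments as $\mu$ such that the polynomials are dense in $\Lp^2(\sigma)$.
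\item If $\mu$ is determinate and the moments of $\mu_n\in\cM$ converge to those of $\mu$, then $\int\phi\,d\mu_n\to\int\phi\,d\mu$ for all continuous $\phi$ of polynomial growth.
\item If $\frac1{x-\ii}$ is a limit of polynomials in $\Lp^s(\mu)$, then the polynomials are dense in $\Lp^t(\mu)$ for $1\le t<s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) and (2) are classical results of M.~Riesz and Nevanlinna \cite[Chapters 2, 3]{A}. (3) is the method of moments. (4) is a case of \cite[Proposition 4.3]{GKM}.
\end{proof}

\section{Two special classes of measures}

Let $\mu\in\cM$. Denote by $\cE(\mu)$ the space of real Borel functions $g$ such that $pg\in\Lp^2(\mu)$ for all $p\in\R[x]$. We write
\[
g\preceq h\quad\text{if}\quad\int p^2g\,d\mu\le\int p^2h\,d\mu\ \text{ for all }p\in\R[x].
\]
This relation can be much weaker than $g\le h$ almost everywhere.

\begin{definition}
A \emph{tower} is a sequence of non-negative functions $g_1,g_2,\dots$ in $\cE(\mu)$ with $g_k^2\preceq g_{k+1}$ for all $k$. Let $T(\mu)$ be the set of $g\in\cE(\mu)$ such that $|g|$ is the first term of a tower. We call $\mu$ \emph{stably determinate} if $(1+|g|)\mu$ is determinate for every $g\in T(\mu)$.
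\end{definition}

Taking $g=0$ shows that stably determinate measures are determinate.

\begin{prop}\label{module}
$T(\mu)$ is an $\R[x]$-module containing $1$. For each $g\in T(\mu)$ there is $h\in T(\mu)$ with $g^2\preceq h$.
\end{prop}

\begin{proof}
The constant sequence $1$ is a tower. If $(g_k)$ and $(h_k)$ are towers and $p\in\R[x]$, then so are $((1+p^2)^{2^{k-1}}g_k)$ and $(c_k(g_k+h_k))$, where $c_1=1$, $c_{k+1}=2c_k^2$. A tower remains a tower if its first term is replaced by a smaller non-negative function, or is deleted.
\end{proof}

\begin{prop}\label{sufficient}
Each of the following implies that $\mu$ is stably determinate.
\begin{enumerate}
\item The polynomials are dense in $\Lp^4(\mu)$.
\item There are $N\ge0$ and $r_k\in\cR$ with $\|r_k\|_2^N\,\|r_k\|_4\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in T(\mu)$ and take a tower with $g_1=1+|g|$. We must show that $\inf_{r\in\cR}\int|r|^2g_1\,d\mu=0$. For $r=1-(x-\ii)q$ we have
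\[
\int|r|^2g_1\,d\mu\le\big\|q-\tfrac1{x-\ii}\big\|_4^2\,\|(1+x^2)g_1\|_2,
\]
which settles (1). Since $|r|^2$ is a sum of two squares in $\R[x]$,
\[
\Big(\int|r|^2g_k\,d\mu\Big)^2\le\|r\|_2^2\int|r|^2g_k^2\,d\mu\le\|r\|_2^2\int|r|^2g_{k+1}\,d\mu .
\]
Iterating, and applying the Cauchy--Schwarz inequality once more, we get
\[
\Big(\int|r|^2g_1\,d\mu\Big)^{2^m}\le\big(\|r\|_2^{2^m-1}\|r\|_4\big)^2\,\|g_{m+1}\|_2 .
\]
In case (2), $\|r_k\|_2\to0$ because $\|r\|_2\le\mu(\R)^{1/4}\|r\|_4$. It remains to take $2^m>N$.
\end{proof}

Condition (2) is expressed in terms of the moments alone. We apply it to measures of log-normal type. See \cite{BS} for the general theory of polynomial density for such discrete measures.

\begin{prop}\label{example}
Let $2<s\le4$, $a_n=4^{-n(n-1)/2}$ and $\lambda_s=\sum_{n\ge0}a_n^s\,\delta_{4^n}$.
\begin{enumerate}
\item $\lambda_s$ is stably determinate.
\item The polynomials are dense in $\Lp^s(\lambda_s)$, but not in $\Lp^t(\lambda_s)$ for $t>s$.
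\item $\|1-(1+x^2)w\|_{2,\lambda_s}\ge\frac15$ for every non-negative $w\in\R[x]$.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial $u_k=\prod_{j=0}^k(1-4^{-j}x)$ vanishes at $4^n$ for $n\le k$. It satisfies $|u_k(\ii)|\ge1$ and
\begin{equation}\label{uk}
|u_k(4^n)|\le\prod_{j=0}^k4^{n-j}=4^n\,\frac{a_{n-k}}{a_n}\qquad(n>k).
\end{equation}

(1) There are constants $c,c'>0$ such that, for large $k$,
\[
\|u_k\|_2^2\le\sum_{n>k}16^na_n^{s-2}\le4^{-ck^2},\qquad\|u_k\|_4^4\le\sum_n4^{4(k+1)n}a_n^2\le4^{c'k^2}.
\]
So Proposition \ref{sufficient}(2) applies to $r_k=u_k/u_k(\ii)$.

(2) Fix $j$ and put $v_k=u_k/(1-4^{-j}x)$ for $k\ge j$. As in \eqref{uk}, $a_n|v_k(4^n)|\le4^ja_{n-k}$ for $n>k$, so $(v_k)$ is bounded in $\Lp^s(\lambda_s)$. It converges pointwise on the support, hence weakly, to a non-zero multiple of the indicator function of $\{4^j\}$. This proves density in $\Lp^s(\lambda_s)$. Now put $c_n=(-1)^na_n/\prod_{j=1}^n(1-4^{-j})$, so that $c_0=1$ and $|c_n|\le\frac32a_n$. Euler's identity $\sum c_nz^n=\prod_{j\ge0}(1-4^{-j}z)$, evaluated at $z=1,4,4^2,\dots$, gives
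\begin{equation}\label{euler}
\sum_{n\ge0}c_n\,p(4^n)=0\quad\text{for all polynomials }p.
\end{equation}
For $t>s$ the non-zero functional $f\mapsto\sum c_nf(4^n)$ is bounded on $\Lp^t(\lambda_s)$, since $|f(4^n)|\le a_n^{-s/t}\|f\|_t$. So density fails there.

(3) By \eqref{euler} and the Cauchy--Schwarz inequality, $w(1)\le\sum_{n\ge1}4^na_n^2w(4^n)$ whenever $w$ is a square, and hence whenever $w\ge0$. Let $\epsilon$ be the norm in (3). Then $2w(1)\ge1-\epsilon$. Since $a_n^2\le a_n^{s/2}\le1$, also $16^na_n^2w(4^n)\le1+\epsilon$. Thus $(1-\epsilon)/2\le(1+\epsilon)/3$.
\end{proof}

Our second class is the set $\cG$ of all $\mu\in\cM$ such that the polynomials are dense in $\Lp^s(\mu)$ for every $s\in[1,4)$. For $r=1-(x-\ii)q$ we have $|r|=|x-\ii|\cdot|q-\frac1{x-\ii}|$ on $\R$. So H\"older's inequality and Proposition \ref{line}(4) give
\begin{equation}\label{G}
\mu\in\cG\iff\int|r_l|^{4-1/l}\,d\mu\to0\ \text{ for some sequence }r_l\in\cR .
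\end{equation}
Measures in $\cG$ are determinate. Finitely supported measures lie in $\cG$, and so does any positive measure dominated by a member of $\cG$.

The next result says that a measure can be enlarged inside $\cG$ so that a square integrable density dominates any given quadratic form. We write $\R[x]_{<N}$ for the polynomials of degree less than $N$, with $\R[x]_{<0}=\{0\}$.

\begin{prop}\label{blocks}
Let $\mu\in\cG$, $\eta>0$, let $N\ge0$ be an integer, and let $Q$ be a quadratic form on $\R[x]$ which is positive definite on $\R[x]_{<N}$. Then there are $\rho\in\cM$ and a non-negative $g\in\cE(\rho)$ such that
\begin{enumerate}
\item $\int|x|^a(1+g^2)\,d\rho\le\eta$ for all integers $0\le a\le2N-2$;
\item $Q(p)+\int p^2g\,d\rho\ge0$ for all $p\in\R[x]$;
\item $\mu+\rho\in\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
The measure $\rho$ will live on disjoint blocks $Z_l=\{R_l,2R_l,\dots,n_lR_l\}$, $l\ge1$, with $n_l\ge1$ and $R_l\ge1$. Put $N_0=N$, $N_l=N_{l-1}+n_l$ and $s_l=4-1/l$. For $z\in Z_l$ define
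\[
\rho(\{z\})=R_l^{\,2N+l-4N_{l-1}},\qquad g(z)=R_l^{\,2N_{l-1}-2N-l+1}\ge1.
\]
Then $g\rho$ has mass $R_l^{1-2N_{l-1}}$ at $z$, and $g^2\rho$ has mass $R_l^{2-2N-l}$.

At step $l$, first choose $u_l\in\cR$ vanishing on $Z_1\cup\dots\cup Z_{l-1}$ with $\int|u_l|^{s_l}d\mu<1/l$. To do so, multiply a fixed element of $\cR$ vanishing there by a late term of the sequence in \eqref{G}, and use H\"older's inequality. Next, using $s_l<4$, choose $n_l$ so large that
\begin{equation}\label{degree}
s_l(\deg u_l+n_l)<4N_l-2N-l-1.
\end{equation}
Put $r_l=u_l\prod_{z\in Z_l}\frac{x-z}{\ii-z}\in\cR$. Finally choose $R_l$ so large that $Z_l$ lies to the right of the earlier blocks and the following hold:
\begin{itemize}
\item[(a)] $\int_{Z_l}|x|^a(1+g^2)\,d\rho\le2^{-l}\eta$ for all integers $0\le a\le2N+l-3$;
\item[(b)] $\int|r_l|^{s_l}d\mu<1/l$;
\item[(c)] $\int_{Z_l}|r_j|^{s_j}d\rho\le2^{-l}$ for $j<l$;
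\item[(d)] $Q_l(p):=Q(p)+\int_{Z_1\cup\dots\cup Z_l}p^2g\,d\rho$ is positive definite on $\R[x]_{<N_l}$.
\end{itemize}

We check that each holds for all large $R=R_l$. The integral in (a) is $O(R^{-1})$. For (b) use dominated convergence: each factor $\frac{x-z}{\ii-z}$ tends to $1$ and has modulus at most $1+|x|$. The integral in (c) is $O(R^e)$ with $e=s_j\deg r_j+2N+l-4N_{l-1}$. Here $e<0$ by \eqref{degree} at step $j$, since $4N_{l-1}-l\ge4N_j-j-1$.

For (d) write $m=N_{l-1}$, $n=n_l$ and $Q_0=Q$. Suppose that, along a sequence $R\to\infty$, there are polynomials $p_R=\sum_{a<m+n}c_{a,R}x^a$ with $\sum_ac_{a,R}^2=1$ and
\[
Q_{l-1}(p_R)+R^{1-2m}\sum_{t=1}^np_R(tR)^2\le0.
\]
Then $p_R(tR)=O(R^{m-1/2})$. The terms with $a<m$ contribute $O(R^{m-1})$, so
\[
\sum_{a=m}^{m+n-1}c_{a,R}R^a\,t^a=O(R^{m-1/2})\qquad(t=1,\dots,n).
\]
The matrix $(t^a)$ is invertible, so $c_{a,R}\to0$ for $a\ge m$. A subsequence of $(p_R)$ therefore converges to a non-zero $p\in\R[x]_{<m}$ with $Q_{l-1}(p)\le0$. This contradicts the positive definiteness of $Q_{l-1}$ on $\R[x]_{<m}$.

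Now (a) gives $\rho\in\cM$, $g\in\cE(\rho)$ and (1), and (d) gives (2). Since $r_l$ vanishes on $Z_1\cup\dots\cup Z_l$, (b) and (c) give $\int|r_l|^{s_l}d(\mu+\rho)\le1/l+2^{-l}$. So (3) follows from \eqref{G}.
\end{proof}

\section{Moment Problem}

Towers arise from the conditional moments of a PSD functional. The identity $\E(xf)=x\E f$ below is a form of a standard fact on essentially self-adjoint operators; compare \cite[Section 3]{PS}.

\begin{prop}\label{conditional}
Let $L:A\to\R$ be PSD and let $x=x_j$ be a variable whose marginal $\mu$ is determinate. For each $f\in A$ there is $\E f\in T(\mu)$ such that $L(pf)=\int p\,\E f\,d\mu$ for all $p\in\R[x]$.
\end{prop}

\begin{proof}
We have $L(pf)^2\le\|p\|_2^2L(f^2)$, and the polynomials are dense in $\Lp^2(\mu)$. So there is a unique $\E f\in\Lp^2(\mu)$ satisfying the formula, and $\|\E f\|_2^2\le L(f^2)$. The identity $\int xp\,\E f\,d\mu=\int p\,\E(xf)\,d\mu$ extends by density to all $p\in\Lp^2((1+x^2)\mu)$, so $\E(xf)=x\E f$. Hence $\E(pf)=p\E f$ for all $p\in\R[x]$. It follows that $\E f\in\cE(\mu)$ and
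\[
\int p^2(\E f)^2d\mu=\|\E(pf)\|_2^2\le L(p^2f^2)\le\int p^2|\E(f^2)|\,d\mu .
\]
Thus $|\E f|,|\E(f^2)|,|\E(f^4)|,\dots$ is a tower.
\end{proof}

Let $L$ be PSD. We call an index $j$ \emph{admissible} if the marginal $\mu_j$ is stably determinate or \eqref{M} holds for $j$. Put
\[
P_L=\{f\in A\mid L(fh^2)\ge0\text{ for all }h\in A\}.
\]
This is the largest quadratic module on which $L$ is non-negative.

\begin{prop}\label{cancel}
If $j$ is admissible, then \eqref{U} holds for $j$, and $(1+x_j^2)f\in P_L$ implies $f\in P_L$.
\end{prop}

\begin{proof}
Let $(1+x_j^2)f\in P_L$ and $h\in A$. Then
\begin{equation}\label{pos}
L\big(fh^2(1+x_j^2)|q|^2\big)\ge0\quad\text{for every complex polynomial }q.
\end{equation}
Suppose $\mu_j$ is stably determinate. Then \eqref{U} holds by Proposition \ref{line}(1). Put $g=\E(fh^2)\in T(\mu_j)$. There are $r_k=1-(x_j-\ii)q_k\in\cR$ tending to $0$ in $\Lp^2((1+|g|)\mu_j)$. By \eqref{pos},
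\[
0\le\int|1-r_k|^2g\,d\mu_j\longrightarrow\int g\,d\mu_j=L(fh^2).
\]
If \eqref{M} holds we argue as in \cite{M3}. Take $q=q_k$ in \eqref{pos} and use the Cauchy--Schwarz inequality to get $L(fh^2)\ge0$. For \eqref{U} take $p_k=(x_j+\ii)|q_k|^2$.
\end{proof}

\begin{prop}\label{main}
Let $L:A\to\R$ be PSD. If every index is admissible, in particular if every marginal is stably determinate, then $L$ has exactly one representing measure.
\end{prop}

\begin{proof}
Suppose $pf\in\sum A^2\subseteq P_L$, where $p$ is a product of factors $1+x_j^2$. By Proposition \ref{cancel} these factors can be cancelled one at a time. So $f\in P_L$ and $L(f)\ge0$. Now apply parts (5) and (4) of Proposition \ref{known}.
\end{proof}

\begin{rem}\label{compare}
(i) The Carleman condition implies polynomial density in every $\Lp^s$, $1\le s<\infty$ \cite{BC}. So, by Proposition \ref{sufficient}(1), Proposition \ref{main} contains \cite[Propositions 4.6, 4.8, 4.10]{GKM}.

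(ii) It is strictly stronger. Let $L$ come from a product of copies of $\lambda_s/\lambda_s(\R)$, $2<s\le4$. All marginals are stably determinate. Condition \eqref{M} fails for every $j$: integrating out the other variables turns $|q_k|^2$ into a non-negative polynomial in $x_j$, and this operation does not increase $\Lp^2$-norms, so Proposition \ref{example}(3) applies. If $s<4$ then \eqref{S} also fails for every $j$.

(iii) The case $s=4$ shows that \eqref{S} does not imply \eqref{M}. Nor does \eqref{M} imply \eqref{S}. Let $L$ come from the law of $(x_1,x_2)=(t,t^3)$ with $t$ standard Gaussian. For $j=1,2$ there are $q_k\in\C[x_1]$ tending to $\frac1{x_j-\ii}$ in $\Lp^8$, so \eqref{M} holds. But the law of $t^3$ is indeterminate \cite{B}, so \eqref{S} fails for $j=2$. This answers the question left open at the end of \cite[Section 4]{GKM}.
\end{rem}

We turn to the construction of PSD functionals. Consider $\R[x,y]$, where $y$ is a non-empty finite list of variables. List the monomials in $y$ in graded lexicographic order, $1=m_0<m_1<\cdots$. Write elements of $\R[x,y]$ as $F=\sum_jp_jm_j$ with $p_j\in\R[x]$. For $f\in\R[y]$ let $\theta_k(f)$ be the coefficient of $m_k^2$ in $f$. We shall use twice the following fact:
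\begin{itemize}
\item[$(*)$] a positive definite matrix, bordered symmetrically by one row and column, remains positive definite if the new diagonal entry is large enough.
\end{itemize}

Fix a linear functional $\gamma$ on $\R[y]$ such that
\begin{equation}\label{gamma}
\gamma(1)=1,\qquad\gamma\Big(\big(\textstyle\sum c_jm_j\big)^2\Big)\ge\frac12\sum c_j^2 .
\end{equation}
To obtain one, let $\gamma$ vanish on the monomials which are not squares, and choose $\gamma(m_1^2),\gamma(m_2^2),\dots$ in turn by $(*)$. This is possible because $m_hm_j<m_k^2$ for $h<k$, $j\le k$. For $\rho\in\cM$, $g\in\cE(\rho)$ and $k\ge1$ define
\[
\Lambda_k[\rho,g](F)=\int\big(\gamma(F(x,\cdot))+g(x)\,\theta_k(F(x,\cdot))\big)\,d\rho(x).
\]

\begin{prop}\label{brick}
$\Lambda_k[\rho,g]$ restricts to $L_\rho$ on $\R[x]$, and
\[
\Lambda_k[\rho,g](F^2)\ge\int p_k^2g\,d\rho-2\sum_{j>k}\int p_j^2g^2\,d\rho .
\]
\end{prop}

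\begin{proof}
The first assertion holds because $\gamma(1)=1$ and $\theta_k(1)=0$. Next, $\theta_k(F^2)=p_k^2+2\sum p_hp_j$, the sum being over the pairs $h<k<j$ with $m_hm_j=m_k^2$. No index occurs in two such pairs. Now use $2|gp_hp_j|\le\frac12p_h^2+2g^2p_j^2$ and \eqref{gamma}.
\end{proof}

\begin{prop}\label{generic}
Let $2\le|\Omega|<\infty$, and give the cone $\cP$ of PSD functionals on $A$ the topology of pointwise convergence. The functionals all of whose marginals belong to $\cG$ form a dense $G_\delta$ subset of $\cP$.
\end{prop}

\begin{proof}
Fix a variable $x$, let $y$ be the list of the others, and let $\cP_x$ be the set of $L\in\cP$ whose $x$-marginal is in $\cG$. The cone $\cP$ is closed in a countable power of $\R$. By Baire's theorem it suffices to show that $\cP_x$ is a dense $G_\delta$.

Let $U_l$ be the interior in $\cP$ of the set of those $L$ for which some $r\in\cR$ satisfies $\int|r|^{4-1/l}d\mu<1/l$ for every $\mu$ representing $L|_{\R[x]}$. By \eqref{G}, $\bigcap U_l\subseteq\cP_x$. The reverse inclusion follows from \eqref{G} and Proposition \ref{line}(3). So $\cP_x$ is a $G_\delta$.

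Let $L_0\in\cP$, $\epsilon>0$, and let $D\ge1$ be an integer. We look for $L\in\cP_x$ within $\epsilon$ of $L_0$ on each monomial of degree $\le D$. After adding a small multiple of a Gaussian functional we may assume $L_0(f^2)>0$ for $f\ne0$. Let $m_0,\dots,m_K$ be the monomials in $y$ of degree $\le D$.

\smallskip\noindent
Claim: There is a linear functional $\ell$ on $A$, within $\epsilon/2$ of $L_0$ on each monomial of degree $\le D$, such that $\ell|_{\R[x]}=L_{\mu_0}$ for a finitely supported $\mu_0\in\cM$ and
\begin{equation}\label{base}
\ell(F^2)\ge\sum_{k\ge1}Q_k(p_k)\quad\text{for all }F=\sum p_km_k.
\end{equation}
Here the $Q_k$ are quadratic forms on $\R[x]$, and $Q_1,\dots,Q_K$ are positive definite on $\R[x]_{<D+1}$.

\smallskip
Let $H$ be the space of polynomials of degree $\le4D$, with inner product $\langle f,h\rangle=L_0(fh)$. Define a symmetric operator $J$ on $H$ by $\langle Jf,h\rangle=L_0(xfh)$. Then $Jf=xf$ if $\deg f<4D$. For $p\in\R[x]$ put $\ell'(pm_k)=\langle p(J)m_k,1\rangle$ if $m_k\in H$, and $\ell'(pm_k)=0$ otherwise. Then $\ell'(pf)=\langle p(J)f,1\rangle$ for all $f\in H$. In particular $\ell'=L_0$ on $H$. Let $V$ be the span of the monomials $x^am_k$ with $a\le D$, $1\le k\le K$. For $f\in V$ we have $f^2\in H$, and so
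\[
\ell'((p+f)^2)=\|p(J)1+f\|^2\ge0\qquad(p\in\R[x]).
\]
Let $Z\subseteq\R$ be a finite set with $|Z|>D$ containing the eigenvalues of $J$, and let $\sigma$ be a small positive multiple of the counting measure on $Z$. Put $\ell=\ell'+\Lambda_1[\sigma,0]$. Then $\ell$ is as close to $L_0$ as required, and the spectral theorem for $J$ provides $\mu_0$.

The functional $\ell$ vanishes on the ideal generated by $\prod_{z\in Z}(x-z)$. So in proving \eqref{base} we may assume $\deg p_0<|Z|$. The space of such $F$ has a basis of monomials $e$. Finitely many of these span $\R[x]_{<|Z|}+V$, and on this subspace $\ell(F^2)\ge\frac12\sum_k\int p_k^2\,d\sigma$ is positive definite. Choose numbers $d_e$ such that
\[
\ell\Big(\big(\textstyle\sum c_ee\big)^2\Big)-\sum d_ec_e^2
\]
is positive definite on the whole space. Namely, take $d_e$ small and positive for the finitely many monomials just mentioned, and then choose the remaining $d_e$, which may be very negative, one at a time by $(*)$. Put $Q_k(\sum c_ax^a)=\sum_ad_{x^am_k}c_a^2$. Discarding the non-negative terms which come from $p_0$ gives \eqref{base}. The claim is proved.

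\smallskip
Let $\eta>0$ be small. We choose $\rho_k$ and $g_k$ for $k=1,2,\dots$ in turn, keeping $\mu_k:=\mu_0+\rho_1+\dots+\rho_k$ in $\cG$. At step $k$ we apply Proposition \ref{blocks} to $\mu_{k-1}$, $\eta$ and the form
\[
Q_k'(p)=Q_k(p)-2\sum_{1\le j<k}\int p^2g_j^2\,d\rho_j,
\]
taking $N=D+1$ if $k\le K$ and $N=0$ if $k>K$. For $k\le K$ this is legitimate. Indeed, on $\R[x]_{<D+1}$ the matrix entries of $Q_k-Q_k'$ have modulus at most $2K\eta$, so $Q_k'$ is positive definite there if $\eta$ was chosen small enough. We obtain
\begin{equation}\label{step}
Q_k'(p)+\int p^2g_k\,d\rho_k\ge0\quad\text{for all }p\in\R[x].
\end{equation}
On completing step $k\ge K$, we pick $r_k\in\cR$ with $\int|r_k|^{4-1/k}d\mu_k<1/k$. Before completing a step $k>K$, we replace $(\rho_k,g_k)$ by $(t\rho_k,g_k/t)$ with $0<t\le1$. This preserves \eqref{step} and the condition $\mu_k\in\cG$. We take $t$ so small that
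\[
\int(1+|x|)^{D+k}d\rho_k\le2^{-k}\eta,\qquad\int|r_j|^{4-1/j}d\rho_k\le2^{-k}\quad(K\le j<k).
\]

The measure $\mu=\mu_0+\sum_k\rho_k$ then has finite moments, and $\int|r_j|^{4-1/j}d\mu\le1/j+2^{-j}$ for $j\ge K$. So $\mu\in\cG$. Define
\[
L=\ell+\sum_{k\ge1}\Lambda_k[\rho_k,g_k].
\]
The series converges pointwise, because $\mu\in\cM$ and only finitely many $\theta_k$ are non-zero on a given polynomial. We have $L|_{\R[x]}=L_\mu$. By \eqref{base}, Proposition \ref{brick} and \eqref{step},
\[
L(F^2)\ge\sum_{k\ge1}\Big(Q_k'(p_k)+\int p_k^2g_k\,d\rho_k\Big)\ge0.
\]
Thus $L\in\cP_x$. Finally, $\theta_k$ vanishes in degree $\le D$ when $k>K$. So on each monomial of degree $\le D$ we have $|L-\ell|\le c\eta$, with $c$ depending only on $\gamma$ and $K$. This is less than $\epsilon/2$ for small $\eta$.
\end{proof}

\begin{prop}\label{four}
Let $|\Omega|\ge2$. There is a PSD functional on $A$ with no representing measure such that, for every $j\in\Omega$, the marginal $\mu_j$ is determinate and $\C[x_j]$ is dense in $\Lp^s(\mu_j)$ for all $s\in[1,4)$.
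\end{prop}

\begin{proof}
Suppose $|\Omega|=2$. By \cite{BCJ} or \cite{S0} there is a non-negative polynomial $f$ for which the open set $\{L\in\cP\mid L(f)<0\}$ is non-empty. No member of this set has a representing measure, and Proposition \ref{generic} provides a member with both marginals in $\cG$. For larger $\Omega$, set the remaining variables equal to $0$.
\end{proof}

\section{The support of the measure}

Let $\kappa_0$ be the least cardinal $\kappa$ such that some compact Hausdorff space with a non-zero Radon measure is a union of $\kappa$ null sets. Clearly $\aleph_1\le\kappa_0\le2^{\aleph_0}$. Martin's axiom, applied to the compact sets of positive measure ordered by inclusion, gives $\kappa_0=2^{\aleph_0}$. Such covering numbers are studied in \cite[Chapter 52]{Fr}. The idea of using them here comes from Fremlin's description of the cardinals $\kappa$ for which $\R^\kappa$ is measure-compact \cite[533J]{Fr}.

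\begin{prop}\label{cover}
Let $\nu$ be constructibly Radon with finite moments and let $S\subseteq A$, $|S|<\kappa_0$. If each $g\in S$ is non-negative $\nu$-almost everywhere, then $\nu$ is supported by $X_S$.
\end{prop}

\begin{proof}
Let $E=E'\times\R^{\Omega\setminus I}$ be constructibly Borel with $\nu(E)>0$. There is a compact set $K'\subseteq E'$ such that the compact set $K=K'\times\Sc^{\Omega\setminus I}$ has $\bar\nu(K)>0$. For $g\in S$ let $N_g$ be the set of points of $\Sc^\Omega$ at which either some variable of $g$ is infinite or $g$ is negative. By Proposition \ref{known}(3), $\bar\nu(N_g)=0$. Since $|S|<\kappa_0$, some point of $K$ lies in no $N_g$. Replacing its infinite coordinates by $0$ gives a point of $E\cap X_S$.
\end{proof}

The next result extends \cite[Propositions 5.1, 5.2]{GKM}.

\begin{prop}\label{support}
Let $L:A\to\R$ be linear and let $S\subseteq A$, $|S|<\kappa_0$.
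\begin{enumerate}
\item If $L\ge0$ on $\Pos(X_S)$, then $L$ has a representing measure supported by $X_S$.
\item Suppose $L\ge0$ on a quadratic module $M\supseteq S$ and every index is admissible. Then the representing measure of $L$ is supported by $X_S$.
\end{enumerate}
\end{prop}

Note: If $|I|<\kappa_0$, then $\R^I$ has a basis of cardinality less than $\kappa_0$. So if $M$ is generated by polynomials in the $x_j$, $j\in I$, then $X_M=X_S$ for some $S\subseteq M$ with $|S|<\kappa_0$. Also $Y=X_{\Pos(Y)}$ for every closed $Y$. Hence for $|\Omega|<\kappa_0$, (1) applies to every closed set, and (2) gives support in $X_M$ for every $M$.

\begin{proof}
(1) Take $\nu$ as in Proposition \ref{known}(2) with $Y=X_S$. Let $g\in S$, and let $p$ be the product of the $1+x_j^2$ over the variables of $g$. For large $k$ we have $g/p^k\in C$, and $\int(g/p^k)h^2\,d\bar\nu\ge0$ for all $h\in C$. By uniform density this holds for all continuous $h$ on $\Sc^\Omega$. So $g\ge0$ $\nu$-almost everywhere, and Proposition \ref{cover} applies.

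(2) Let $g\in S$ and $f\in\Pos(X_{\{g\}})$. Let $p$ be the product of the $1+x_j^2$ over the variables of $f$ and $g$, and choose $k$ with $f/p^{k-1},\,g/p^k\in C$. The function $f/p^k$ vanishes wherever one of these variables is infinite. So it is non-negative at each point of $\Sc^\Omega$ where $g/p^k\ge0$. Let $\epsilon>0$. Applying Proposition \ref{known}(1) and clearing denominators, we find $m$ with
\[
p^{2m}(f+\epsilon p^k)\in\textstyle\sum A^2+g\sum A^2\subseteq P_L.
\]
By Proposition \ref{cancel}, $L(f+\epsilon p^k)\ge0$. Hence $L(f)\ge0$. By (1), $L$ has a representing measure supported by $X_{\{g\}}$, and by Proposition \ref{main} it has no other. So each $g\in S$ is non-negative almost everywhere, and Proposition \ref{cover} applies.
\end{proof}

At $\kappa_0$ both theorems fail, even under the Carleman condition.

\begin{prop}\label{threshold}
Let $|\Omega|\ge\kappa_0$. There are a closed set $Y\subseteq\R^\Omega$ and a linear functional $L$, non-negative on $M=\Pos(Y)$ and satisfying the Carleman condition in every variable, which has no representing measure supported by $Y=X_M$.
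\end{prop}

\begin{proof}
Fix $i_0\in\Omega$. Take a compact space $K$ with a Radon probability measure $\tau$ which is covered by null sets $N_j$, $j\in\Omega\setminus\{i_0\}$. Choose compact sets $K_{j,1}\subseteq K_{j,2}\subseteq\dots\subseteq K\setminus N_j$ with $\tau(K_{j,n})\ge1-2^{-n}$. Let $f_j(\omega)$ be the least $n$ with $\omega\in K_{j,n}$, or $\infty$ if there is none. Define $\phi_n:K\to\R^\Omega$ by
\[
\phi_n(\omega)_{i_0}=1/n,\qquad\phi_n(\omega)_j=\min(f_j(\omega),n)\quad(j\ne i_0).
\]
Let $Y$ be the closure of $\bigcup_n\phi_n(K)$. For $k\ge1$ we have $\int f_j^{2k}d\tau\le\sum_nn^{2k}2^{1-n}\le c^k(2k)!$, with $c$ an absolute constant. So $L(f)=\lim_n\int f\circ\phi_n\,d\tau$ exists for all $f\in A$, by dominated convergence. It is non-negative on $\Pos(Y)$ and satisfies the Carleman conditions. Since $L(1)=1$ and $L(x_{i_0}^2)=0$, a representing measure gives mass $1$ to the set $\{x_{i_0}=0\}$.

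It remains to show that this set misses $Y$. Suppose a net $\phi_{n_d}(\omega_d)$ converges to $\alpha$ with $\alpha_{i_0}=0$. Then $n_d\to\infty$. Passing to a subnet, we have $\omega_d\to\omega$, and $\omega\in N_j$ for some $j$. Take an integer $m>\alpha_j$. Eventually $\min(f_j(\omega_d),n_d)<m<n_d$, so $\omega_d\in K_{j,m}$. Then $\omega\in K_{j,m}$, a contradiction.
\end{proof}

\section{Cylinder results}

Fix $i_0\in\Omega$ and put $\Omega'=\Omega\setminus\{i_0\}$. We now impose no condition on the variable $x_{i_0}$. The following result contains the existence statements of \cite[Propositions 6.3--6.5]{GKM}.

\begin{prop}\label{cylinder}
If $L:A\to\R$ is PSD and every $j\in\Omega'$ is admissible, then $L$ has a representing measure.
\end{prop}

\begin{proof}
Argue as for Proposition \ref{main}. Proposition \ref{known}(5) only requires us to cancel factors $1+x_j^2$ with $j\in\Omega'$.
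\end{proof}

Here no weaker condition on the marginals will do.

\begin{prop}\label{exact}
For probability measures $\mu_j\in\cM$, $j\in\Omega'$, the following are equivalent:
\begin{enumerate}
\item Each $\mu_j$ is stably determinate.
\item Every PSD functional $L:A\to\R$ with $L|_{\R[x_j]}=L_{\mu_j}$ for all $j\in\Omega'$ has a representing measure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{cylinder}.

(2) $\Rightarrow$ (1). Suppose some $\mu=\mu_j$ is not stably determinate, and write $x=x_j$, $y=x_{i_0}$. It suffices to find a PSD functional $L$ on $\R[x,y]$ extending $L_\mu$ with no representing measure. Indeed, integrating out the other variables against the product of their prescribed marginals and then applying $L$ gives a counterexample to (2).

We shall use the following remark. If $\rho$ is indeterminate, so is $(x-a)^2\rho$ for each $a\in\R$. This holds because two measures with the same moments which agree off $\{a\}$ are equal.

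\smallskip\noindent
Case 1: $\mu$ is determinate. Take a non-negative $g\in T(\mu)$ such that $\rho=(1+g)\mu$ is indeterminate. Choose $b$ with $\mu(\{g\le b\})>0$, and a point $a$ in the support of the restriction of $\mu$ to $\{g\le b\}$. By Proposition \ref{line}(2), applied to $(x-a)^2\rho$, there is a constant $c$ such that
\[
\int p^2d\mu\le\int p^2(x-a)^2d\rho+\mu(\R)\sup_{|x-a|\le1}p^2\le c\int p^2(x-a)^2d\rho
\]
for all $p\in\R[x]$. Put $u=c(x-a)^2(1+g)-1$. Then $u\in T(\mu)$ and $0\preceq u$. By the choice of $a$, $u<0$ on a set of positive $\mu$-measure. Take $t>0$ so large that $v=\gamma(y^4)+tu/4$ is still negative on a set of positive measure.

Put $g_1=0$ and $g_2=tu$. By Proposition \ref{module} we can choose $g_3,g_4,\ldots\in T(\mu)$ so that $2^k\sum_{h<k}g_h^2\preceq g_k$ for all $k\ge1$. Define
\[
L=\sum_{k\ge1}\Lambda_k[2^{-k}\mu,g_k].
\]
The series converges pointwise and $L$ extends $L_\mu$. For $F=\sum p_ky^k$, Proposition \ref{brick} gives
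\[
L(F^2)\ge\sum_{k\ge1}\int p_k^2\Big(2^{-k}g_k-\sum_{1\le h<k}2^{1-h}g_h^2\Big)d\mu\ge0.
\]
So $L$ is PSD. Moreover, for $p\in\R[x]$,
\begin{equation}\label{bad}
L(py^2)=\gamma(y^2)\int p\,d\mu,\qquad L(py^4)=\int pv\,d\mu .
\end{equation}

No functional satisfying \eqref{bad} has a representing measure. For suppose $\nu$ is one. Since $\mu$ is determinate, the image of $y^2\nu$ on the $x$-axis is $\gamma(y^2)\mu$. So, for bounded Borel functions $\phi$,
\[
\Big(\int\phi(x)y^4d\nu\Big)^2\le\gamma(y^2)\,\|\phi\|_{2,\mu}^2\int y^6d\nu .
\]
The image of $y^4\nu$ on the $x$-axis is therefore $w\mu$ for some non-negative $w\in\Lp^2(\mu)$. By \eqref{bad} and the density of the polynomials in $\Lp^2(\mu)$, $w=v$ almost everywhere. This contradicts the choice of $t$.

\smallskip\noindent
Case 2: $\mu$ is indeterminate. Take $\sigma$ as in Proposition \ref{line}(2), let $a$ be an atom of $\sigma$, and put $\mu'=\sigma-\sigma(\{a\})\delta_a$. There are polynomials $p_k$ tending in $\Lp^2(\sigma)$ to the indicator function of $\{a\}$. Then $p_k(a)\to1$ and $\|p_k\|_{2,\mu'}\to0$, so $\mu'$ is determinate by Proposition \ref{line}(2). It is not stably determinate, because $(1+(x-a)^2)\mu'$ dominates the indeterminate measure $(x-a)^2\sigma$.

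Case 1, in which the total mass played no role, gives a PSD functional $L'$ extending $L_{\mu'}$ and satisfying \eqref{bad} for $\mu'$. Put $L(F)=L'(F)+\sigma(\{a\})F(a,0)$. Then $L$ is PSD and extends $L_\sigma=L_\mu$. It agrees with $L'$ on the multiples of $y$, so it also satisfies \eqref{bad} for $\mu'$. Hence it has no representing measure.
\end{proof}

\end{document}
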